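# The on-shell disk action and the string coupling constant to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the on-shell disk action of open-closed bosonic string field theory equals the disk partition function of the deformed worldsheet theory, to all orders in perturbation theory. This establishes the generalised Sen's conjecture for perturbative solutions in the $SL(2,\mathbb C)$ frame, for any compact matter CFT and any boundary condition. It also gives an all-order formula for the new string coupling in terms of the closed-string solution alone. At second order we derive the shift $\frac18\langle T,T\rangle$, previously observed in examples, and find that its coefficient depends on a symmetry of the cubic vertex. For short bulk RG flows, where the equations of motion are obstructed, we prove factorisation of the disk action through three loops.

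## 1 Introduction

Classical solutions of string field theory (SFT) give a finite way of organising conformal perturbation theory (CPT), both in the bulk [3–5] and on the boundary [6,7]. One then needs to know which CFT data are computed by the gauge invariants of a solution. For a closed-string solution $\Phi$ and an open-string solution $\Psi$ adapted to it, Maccaferri and Vošmera [2] proposed what is now called the *generalised Sen's conjecture*,

$$
S_{\rm disk}[\Phi,\Psi]=-\frac1{2\pi^2}\frac{g^*}{g_s^*}. \tag{1.1}
$$

Here $g^*$ is the $g$-function of the new boundary state, and $g_s^*$ is a new string coupling which should not depend on the D-brane.

Maccaferri, Ruffino and Vošmera [1] evaluated the left-hand side to second order, for marginal deformations and for short RG flows triggered by a field of weights $(1-y,1-y)$. By comparing with the known $g$-functions of Narain theories and minimal models, they found that a solution $\Phi=c\bar cT+\dots$ gives $g_s^*/g_s=1+\frac18\langle T,T\rangle+\dots$ in every example. They asked whether $g_s^*$ can be obtained from closed strings alone.

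To our knowledge, (1.1) has not been derived for a general CFT even at second order, nor tested for bulk deformations beyond that order. The proof of local background independence [8] and its recent off-critical extension [9] concern closed strings and do not give the disk constant. For pure boundary flows the action has been computed to next-to-leading order [6,7].

In this paper we associate to $(\Phi,\Psi)$ two matter partition functions, $Z_S[\Phi]$ on the sphere and $Z_D[\Phi,\Psi]$ on the disk. They are CPT series with a local short-distance cutoff, and the equations of motion make them independent of that cutoff. Our first result is that, to all orders,

$$
-2\pi^2g_s\,S_{\rm disk}[\Phi,\Psi]=Z_D[\Phi,\Psi]. \tag{1.2}
$$

The $g$-function of a fixed point is $g^*=Z_D/\sqrt{Z_S}$. Hence (1.1) holds, with

$$
g_s^*=g_s\,Z_S[\Phi]^{-1/2}. \tag{1.3}
$$

This second result makes no reference to open strings. Evaluating it at second order in an arbitrary CFT, we obtain

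$$
\frac{g_s^*}{g_s}=1+d+\frac18\langle T,T\rangle\left(1-\frac{|u_1+u_2|^2}{|u_1-u_2|^2}\right)+\dots \tag{1.4}
$$

Here $d$ is the coefficient of the ghost dilaton in $\Phi$, and $u_1,u_2$ are the positions of the two inputs of the cubic closed-string product. The vertex of [1] has $u_1+u_2=0$, so their observation follows. For other vertices the coefficient is different, and it can vanish.

The scope of these statements is as follows. The matter theory has a discrete spectrum and a unique vacuum. The vertices have Möbius local coordinates, as in [1,2]. Solutions are formal power series built without $b$-ghost oscillators, which includes all solutions used in [1]. A short bulk flow changes the central charge, and its equation of motion is obstructed at order $y^3$. In that case we prove (1.1) through order $y^3$, one order beyond [1], without computing the boundary-independent $y^3$ term of $g_s^*$.

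Several ideas used below are not ours. That an on-shell disk action should be a partition function is familiar from boundary SFT [10] and from the regulated volume of $PSL(2,\mathbb R)$ [11]. Baba and Ishibashi [12] related the open SFT action to a closed-string one-point function. Our use of an Euler form is modelled on the dilaton theorem [13,14], and the inductive filling of chains follows [8,15].

The paper is organized as follows. In section 2 we rewrite the disk action as an integral of matter correlators over a cycle. Section 3 defines $Z_S$ and $Z_D$, and section 4 proves (1.2). In section 5 we derive (1.4), and in section 6 we treat short RG flows. Section 7 lists open problems. Appendix A constructs the local cutoffs.

## 2 The on-shell disk action

### 2.1 Vertices and sewing

Let $\Sigma$ be the sphere $S$ or the unit disk $D$, and let $G=PSL(2,\mathbb R)$ be the automorphism group of $D$. Matter correlators are normalised by $\langle1\rangle_S=1$ and $\langle 1\rangle_D=g$.

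A bulk puncture is a Möbius map $f$ embedding $|w|\le1$ in $\Sigma$, taken modulo phase rotations of $w$. A boundary puncture is a Möbius map from the upper half-plane onto $D$, with the unit half-disk as its patch. We write $X_{k,l}$ for the space of $k$ bulk and $l$ boundary punctures with disjoint patches, *not* divided by automorphisms, and $X$ for the union of these spaces.

By shrinking the patches, $X_{k,l}$ is homotopy equivalent to the configuration space of points. On the disk and for $2k+l\ge3$, $X_{k,l}/G$ is likewise equivalent to the moduli space $\mathcal M_{k,l}$, of dimension $2k+l-3$. All chains have real coefficients and are graded-symmetrised over the labels.

The disk vertices $\mathcal V_{k,l}$ are chains of dimension $2k+l-3$ in $X_{k,l}/G$. There is also the special vertex $\mathcal V_{1,0}$, which is the single puncture $x_0:w\mapsto w/\lambda_{\rm b}$. Möbius coordinates are closed under sewing and are a deformation retract of all local coordinates. The usual inductive construction [15] therefore supplies such vertices, and the sphere vertices, to all orders.

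Consider a vertex with one puncture at infinity and the others at $f_i$. Sewing it into a puncture $f$ replaces $f$ by the punctures $f\circ f_i$, with an integral over the twist angle if $f$ is in the bulk. The surface $\Sigma$ is unchanged. Let $\sigma_{\rm c}$ and $\sigma_{\rm o}$ be the sums over all ways of sewing one sphere or disk vertex into a chain, and put

$$
\delta=\partial+\sigma,\qquad \sigma=\sigma_{\rm c}+\sigma_{\rm o}.
$$

The geometric master equation [16] implies $\delta^2=0$. Since $\delta$ commutes with $G$, it also acts on chains in $X/G$. For the sum $\mathcal V$ of the disk vertices, the master equation reads

$$
\partial\mathcal V+\sigma_{\rm c}\mathcal V+\tfrac12\sigma_{\rm o}\mathcal V=0. \tag{2.1}
$$

We call $2k+l$ the *order* of a component. It is preserved by $\partial$ and raised by $\sigma$. Two elementary facts will be used repeatedly.

**(a)** The lowest-order part of a $\delta$-cycle is a $\partial$-cycle. If that part equals $\partial U$, subtracting $\delta U$ raises the lowest order. So a $\delta$-cycle is $\delta$-exact whenever the relevant ordinary homology groups vanish.

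**(b)** A manifold without compact components has no homology in its top dimension.

### 2.2 String fields as differential forms

Call a state *$b$-free* if it is built from matter operators and derivatives of $c$ and $\bar c$. With Möbius vertices, the antighost insertions in a string product act on its inputs as derivatives with respect to $c$. Thus $b$-free states are closed under the products, as they are under $Q$, $b_0$ and functions of $L_0$. Every Siegel-gauge solution seeded by $c\bar c\mathbb V$, by a boundary field $cv$ or by the ghost dilaton is therefore $b$-free.

On the space of Möbius maps, introduce the Maurer–Cartan form

$$
\theta_f(w)=\frac{df(w)}{f'(w)}=\theta_{-1}+\theta_0w+\theta_1w^2 .
$$

For a $b$-free state $\Phi$, define a form $\Phi^\flat(f)$ with values in matter operators by replacing $c$ with $\theta_f$, $\bar c$ with $\bar\theta_f$, and each matter operator $O$ with $f\circ O$. The same definition applies on the boundary. The conditions $b_0^-\Phi=L_0^-\Phi=0$ say that $\Phi^\flat$ is well defined modulo the phase of $w$.

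Direct differentiation gives

$$
d\theta=\theta\wedge\partial_w\theta,\qquad d(f\circ O)=f\circ\sum_n(\theta_nL_n+\bar\theta_n\bar L_n)O, \tag{2.2}
$$

$$
\theta_{f\circ f_i}(w)=\frac{\theta_f(f_i(w))}{f_i'(w)}+\theta_{f_i}(w). \tag{2.3}
$$

Equations (2.2) are the BRST transformations, so $d\Phi^\flat=(Q\Phi)^\flat$.

In (2.3), the first term is the conformal transform $f_i\circ c$. The second is the shift of $c$ produced by the antighost insertion $e^{b(\theta_{f_i})}$ in the string measure. Consequently, integrating $\prod_i\Phi^\flat(f\circ f_i)$ over a vertex gives the form, at $f$, of the corresponding string product. The twist integral supplies $2\pi i\,b_0^-\delta(L_0^-)$. The standard normalisation of the products is obtained by using

$$
\varphi=\frac{\Phi^\flat}{2\pi i},\qquad \psi=\Psi^\flat .
$$

Orientations are chosen to reproduce the signs of the products in [1]. For example, $\Phi=t\,c\bar c\mathbb V$ with $\mathbb V$ marginal gives $\varphi=-\frac t\pi\mathbb V\,d^2z$, where $d^2z$ is the Euclidean area element.

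Now define a form on $X$ by the *matter* correlator

$$
\Omega=\big\langle e^{\varphi+\psi}\big\rangle_\Sigma,\qquad \Omega_{k,l}=\frac1{k!\,l!}\big\langle\varphi^k\psi^l\big\rangle_\Sigma .
$$

It has degree $2k+l$ and is invariant under automorphisms of $\Sigma$. Let $\mathcal E_{\rm c}=Q\Phi+\frac12l_2(\Phi,\Phi)+\dots$ and $\mathcal E_{\rm o}=Q\Psi+m_{1,0}(\Phi)+\dots$ be the two equations of motion. Stokes' theorem supplies their linear terms and sewing supplies the rest, so

$$
\int_{\delta A}\Omega=\int_A\Big\langle\Big(\frac{\mathcal E_{\rm c}^\flat}{2\pi i}+\mathcal E^\flat_{\rm o}\Big)e^{\varphi+\psi}\Big\rangle_\Sigma\approx0 . \tag{2.4}
$$

From now on, $\approx$ denotes equality up to terms of this kind, in which one string field is replaced by an equation of motion.

### 2.3 The action as an integral over a cycle

Let $K_0$ generate the rotations of $D$, and let $K_1,K_2$ be the other two generators of $G$, so that $[K_1,K_2]\propto K_0$. Write $\iota_j$ for contraction with $K_j$.

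The disk ghost correlator of $b$-free insertions substitutes $\sum_ja_jK_j$ for $c$ and extracts the coefficient of $a_0a_1a_2$. By (2.3), this is the operation $\iota_0\iota_1\iota_2$. The disk vertices are therefore given by

$$
F(A)=\nu\int_A\iota_0\iota_1\iota_2\,\Omega,\qquad F(\mathcal V_{1,0})=\frac{\nu}{2\pi}\,\iota_1\iota_2\Omega\big|_{x_0}, \tag{2.5}
$$

where $\nu\ne0$ does not depend on the matter theory. In the special vertex, the $c_0^-$ insertion saturates $a_0$. Its relative normalisation is the one required by the two-closed-string homotopy relation, because sewing a sphere vertex into $x_0$ produces a rotation orbit of length $2\pi$. Sewing commutes with the $\iota_j$, so $F(\delta A)\approx0$.

We choose $\nu$ so that the rescaled action is

$$
\mathcal S\equiv-2\pi^2g_sS_{\rm disk}=g+\pi^2\omega_{\rm o}(\Psi,Q\Psi)+F(\mathcal V).
$$

Eliminating the kinetic term in favour of $\omega_{\rm o}(\Psi,\mathcal E_{\rm o})$ gives

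$$
\mathcal S\approx g+F(E),\qquad E=\sum_{k,l}\Big(1-\frac l2\Big)\mathcal V_{k,l}. \tag{2.6}
$$

The weight $1-l/2$ is unchanged by closed sewing and is additive under open sewing. Multiplying (2.1) by this weight gives $\delta E=0$.

## 3 Worldsheet partition functions from SFT

### 3.1 Cutoffs

A *cutoff* on $\Sigma$ is a $\delta$-cycle $\mathcal C=\sum\mathcal C_{k,l}$ in $X$ with $\dim\mathcal C_{k,l}=2k+l$, normalised as follows. The component $\mathcal C_{0,0}$ is the empty configuration. On the sphere $\mathcal C_{1,0}$ covers $S$ once, and on the disk $\mathcal C_{0,1}$ covers $\partial D$ once.

Thus $\mathcal C$ is configuration space with neighbourhoods of the collisions removed, and each resulting boundary is matched by a sewn vertex. We define

$$
Z_\Sigma=\int_{\mathcal C}\Omega . \tag{3.1}
$$

Every term is an integral of a smooth form over a compact chain. For $\Phi=t\,c\bar c\mathbb V+\dots$, this is the point-split expansion of $\langle\exp(-\frac t\pi\int\mathbb V)\rangle$, and the higher components of $\Phi$ and $\Psi$ act as counterterms.

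On shell, $Z_\Sigma$ does not depend on the cutoff. Indeed, by (b) the group $H_{2k+l}(X_{k,l})$ vanishes except for the components just normalised. By (a), two cutoffs then differ by a $\delta$-boundary, and (2.4) applies.

### 3.2 The $g$-function and the string coupling

Give $S$ the round metric and regard $D$ as a hemisphere. In appendix A we construct, for small $\epsilon$, cutoffs of the form

$$
\mathcal C=\exp W, \tag{3.2}
$$

where $W$ is supported on clusters of punctures of size $O(\epsilon)$. On the sphere, $W$ is $SO(3)$ invariant. On the hemisphere it is rotation invariant, and it coincides with the sphere chain outside a collar of width $O(\epsilon)$.

With these cutoffs, $Z_S$ and $Z_D$ are the partition functions of one and the same local perturbation of the matter theory. By section 3.1, they depend neither on $\epsilon$ nor on the metric used to define the cutoff. This is what is meant by a fixed point in CPT, and it is the sense in which we speak of the deformed BCFT.

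The only finite local term left free in its partition functions is the Euler term $e^{-\eta\chi}$, since the equator has no geodesic curvature. If the new CFT is normalised by $\langle0|0\rangle=1$, then

$$
Z_S=e^{-2\eta},\qquad Z_D=e^{-\eta}g^* .
$$

Hence $g^*=Z_D/\sqrt{Z_S}$, which is the standard hemisphere definition of the $g$-function [17]. The Euler term combines with the weight $g_s^{-\chi}$ into $g_s^*=g_se^{\eta}$, which is (1.3). We conclude that

$$
\frac{Z_D}{g_s}=\frac{g^*}{g_s^*}. \tag{3.3}
$$

The conjecture (1.1) is thereby reduced to (1.2).

## 4 The disk action to all orders

We will prove the off-shell identity

$$
Z_D\approx\mathcal S . \tag{4.1}
$$

The left side is an integral over configurations on a fixed disk, while the right side is an integral over configurations modulo the non-compact group $G$. We compare them by adding a marked point which carries the Euler form. Fixing this point at the centre will give $Z_D$, and integrating it over the disk will give the action.

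### 4.1 A marked point

Let

$$
J=\{(p,p'):|p|\le1,\ p'\in\mathbb{CP}^1,\ p'\ne p\},\qquad J^0=\{(p,p')\in J:|p|=|p'|=1\},
$$

and consider the closed, $G$-invariant two-form

$$
e=-\frac1\pi\,{\rm Im}\,\frac{dp\wedge dp'}{(p-p')^2}.
$$

This is $-1/2\pi i$ times the form of the ghost dilaton, for a coordinate with $f(0)=p$ and $f(\infty)=p'$. It carries no matter operator, so $p$ may pass freely through the other punctures. We need three properties.

- The form $e$ vanishes on $J^0$, as one sees by mapping the circle to the real line.
- The disk $H=\{(p,-1/\bar p):|p|\le1\}$ has $\partial H\subset J^0$ and $\int_He=1$. The pair $(J,J^0)$ retracts onto $(H,\partial H)$, compatibly with rotations, by linear interpolation of $p'$ in the affine space $\mathbb{CP}^1\setminus\{p\}$.
- On the $G$-orbit of $j_0=(0,\infty)$, $e$ is $-1/2\pi$ times the hyperbolic area form. Thus $\gamma\equiv\iota_1\iota_2e|_{j_0}\ne0$.

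By an *orbit chain* we mean a sum of chains swept out by the rotation group and of chains lying in its fixed locus. Where rotations act freely, orbit chains are chains on the quotient with the dimension raised by one. They are preserved by $\delta$, and the cutoff of appendix A is an orbit chain.

For an orbit chain $A$ in $X\times J$, with $G$ acting on both factors and $\sigma$ on the first, set

$$
\mathcal F(A)=\int_A\iota_1\iota_2(e\wedge\Omega).
$$

On invariant forms, $d$ commutes with $\iota_1\iota_2$ up to a multiple of $\iota_0$. A form $\iota_0(\cdots)$ integrates to zero on an orbit chain. The argument leading to (2.4) therefore gives $\mathcal F(\delta A)\approx0$. Moreover $\mathcal F$ vanishes on chains in $X\times J^0$, since $J^0$ is $G$-invariant and $e$ vanishes there.

Counting form degrees along $J$, we find for an orbit chain $A$ in $X$

$$
\mathcal F(A\times j_0)=\gamma\int_A\Omega,\qquad \mathcal F(A\times H)=\int_A\iota_1\iota_2\Omega . \tag{4.2}
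$$

### 4.2 Integrating over the marked point

Let $\mathcal C'$ be the cutoff with its empty configuration removed. We claim that

$$
\mathcal C'\times j_0=A\times H+\delta U\quad{\rm modulo\ chains\ in\ }X\times J^0, \tag{4.3}
$$

for some orbit chains $A$ and $U$, with $\delta A=0$ and $\dim A_{k,l}=2k+l-2$.

The map $A\mapsto A\times H$ commutes with $\delta$ modulo $X\times J^0$. We examine its effect on ordinary homology, one component at a time.

For $(k,l)\ne(0,0),(1,0)$, rotations act freely on $X_{k,l}$. Then $(X_{k,l}\times H)/U(1)$ is an oriented disk bundle over $X_{k,l}/U(1)$, and our map is the Thom isomorphism.

The space $X_{1,0}$ retracts equivariantly to $x_0$, so its orbit chains have the single homology class $x_0$. The orbit chains of $(H,\partial H)$ have two classes, namely the centre and $H$ itself. Our map hits the second, and misses only a class of dimension zero.

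The mapping cone therefore has no homology in dimension $2k+l$, for any $(k,l)\ne(0,0)$. Applying (a) to the cone gives (4.3). Together with (4.2), this yields

$$
\gamma\,(Z_D-g)\approx\int_A\iota_1\iota_2\Omega . \tag{4.4}
$$

The components $A_{0,1}$ and $A_{0,2}$ vanish, because they would have dimension $-1$ and $0$ and there are no fixed points in those spaces. After subtracting a boundary, we may assume $A_{1,0}=\kappa x_0$ for some number $\kappa$.

Let $\bar A$ be obtained from $A$ by dividing out the rotation orbits and projecting to $X/G$, with $x_0$ sent to $\mathcal V_{1,0}$. It is a $\delta$-cycle. By (2.5), the right side of (4.4) equals $(2\pi/\nu)F(\bar A)$.

### 4.3 Comparison with the vertices

The difference $N=\bar A-\kappa E$ is a $\delta$-cycle in $X/G$. It has components only for $2k+l\ge3$, and these have the dimension of $\mathcal M_{k,l}$. We now show that $N$ is $\delta$-exact.

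By (a) and (b), the only possible obstructions lie in the zero-dimensional spaces $\mathcal M_{1,1}$ and $\mathcal M_{0,3}$. After subtracting boundaries, write

$$
N_{1,1}=\alpha\mathcal V_{1,1},\qquad N_{0,3}=\beta\mathcal V_{0,3}.
$$

The $(2,0)$ component of $\delta N=0$ says that $\alpha$ times the sewing of two copies of $\mathcal V_{1,1}$ is a boundary. By (2.1), this sewing is homologous to a non-zero multiple of the point obtained by sewing the cubic sphere vertex into $\mathcal V_{1,0}$. A point does not bound, so $\alpha=0$.

The $(1,2)$ components of $\delta N=0$ and of (2.1) now show that $N_{1,2}-\beta\mathcal V_{1,2}$ is a cycle. It bounds by (b), so we may set $N_{1,2}=\beta\mathcal V_{1,2}$.

The $(2,1)$ component of $\delta N=0$ then says that $\beta$ times the sewing of $\mathcal V_{1,1}$ into $\mathcal V_{1,2}$ is a boundary. By (2.1), this chain is homologous, up to sign, to the cubic sphere vertex sewn into $\mathcal V_{1,1}$. That is a circle along which the two bulk punctures rotate around each other. Place the boundary puncture at infinity in the upper half-plane. Then $d\arg(z_1-z_2)$ is a closed, symmetric one-form on $\mathcal M_{2,1}$ with non-zero integral on this circle. Hence $\beta=0$.

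Thus $N$ is exact and $F(\bar A)\approx\kappa F(E)$. Combining this with (2.6) and (4.4),

$$
Z_D-g\approx\kappa'\,(\mathcal S-g),\qquad \kappa'=\frac{2\pi\kappa}{\nu\gamma}. \tag{4.5}
$$

The number $\kappa'$ was constructed from chains alone. It depends neither on the matter theory nor on the fields.

### 4.4 Fixing the normalisation

It suffices to evaluate (4.5) in one example, to first order. Take $\Phi=\mu\,c\bar c\mathbb V$, where $\mathbb V$ changes the radius of a free boson. Then $\langle\mathbb V(z)\rangle_D=B/(1-|z|^2)^2$ with $B\ne0$, and the open-string equation is unobstructed. The tadpole vertex gives $\mathcal S-g=\mu B/2$, as in eq. (2.24) of [1].

On the other side, $\langle\varphi\rangle$ is $-\mu B/4\pi$ times the hyperbolic area form. Let $\mathcal C_{0,1}$ be the rotation orbit of one boundary coordinate. Sewing $\mathcal V_{1,1}$ into it traces a circle of some hyperbolic radius $\rho$. The chain $\mathcal C_{1,0}$ covers the enclosed region, whose area is $2\pi(\cosh\rho-1)$.

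The space of boundary coordinates is a copy of $G$, which is the unit tangent bundle of the hyperbolic plane. On it, $\langle\psi\rangle$ is an invariant one-form whose differential is proportional to the area form, by the open-string equation. There are no closed invariant one-forms on $G$, so $\langle\psi\rangle$ is a multiple of the Levi-Civita connection. Its integral over $\mathcal C_{0,1}$ is then a multiple of $2\pi\cosh\rho$. Cutoff independence fixes the coefficient, and

$$
Z_D-g=-\frac{\mu B}{4\pi}\big[2\pi(\cosh\rho-1)-2\pi\cosh\rho\big]=\frac{\mu B}2 .
$$

Therefore $\kappa'=1$. This proves (4.1), hence (1.2), and by (3.3) the conjecture (1.1).

In particular, (1.1) holds to all orders along any exactly marginal direction to which the D-brane adapts perturbatively. Setting $\Phi=0$, we have $Z_S=1$ and obtain the ordinary Sen's conjecture for short boundary flows, to all orders.

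## 5 The string coupling constant

### 5.1 The second-order shift in a general CFT

Consider

$$
\Phi=c\bar cT+\frac d2\,(c\partial^2c-\bar c\bar\partial^2\bar c)+\dots,
$$

where $T$ is a small marginal primary and $d$ is of second order. The dots denote the remaining higher-order terms, which contain no further ghost dilaton. Take $\mathcal C_1$ to be the $SO(3)$ orbit of $w\mapsto\epsilon w$, that is,

$$
f_z(w)=\frac{z+\epsilon w}{1-\epsilon\bar zw}.
$$

Let $u_1,u_2$ be the input positions of the cubic vertex when its output coordinate is $1/w$. Then $\sigma\mathcal C_1$ consists of all pairs of points at the chordal distance $s$ given by

$$
\frac1{s^2}=\frac{(1+\epsilon^2|u_1|^2)(1+\epsilon^2|u_2|^2)}{\epsilon^2|u_1-u_2|^2},
$$

and $\mathcal C_2$ covers the pairs that are further apart.

Use $SO(3)$ to put one point at the origin, which gives a volume factor $\pi$. The other point ranges over $|z|^2>s^2/(1-s^2)$. The two-puncture contribution to $Z_S$ is then

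$$
\frac{\langle T,T\rangle}{2\pi^2}\,\pi\!\int\frac{d^2z}{|z|^4}=\frac{\langle T,T\rangle}2\Big(\frac1{s^2}-1\Big)
=\frac{\langle T,T\rangle}{|u_1-u_2|^2}\Big[\frac1{2\epsilon^2}+{\rm Re}(u_1\bar u_2)+\frac{\epsilon^2}{2}|u_1u_2|^2\Big]. \tag{5.1}
$$

The one-puncture contribution involves only the pure-ghost components of $\Phi$, and each of these scales as $\epsilon^{L_0+\bar L_0}$. By cutoff independence, those of non-zero weight cancel the $\epsilon^{\pm2}$ terms in (5.1).

At weight zero only $\theta_{-1}\wedge\theta_1$ and its conjugate occur. At $z=0$ we have $\theta_{-1}=dz/\epsilon$ and $\theta_1=\epsilon\,d\bar z$. The ghost dilaton thus contributes $-2d$, while the opposite combination, which is $Q$-exact, contributes nothing. Therefore

$$
Z_S=1-2d+\langle T,T\rangle\frac{{\rm Re}(u_1\bar u_2)}{|u_1-u_2|^2}+\dots \tag{5.2}
$$

Using $4\,{\rm Re}(u_1\bar u_2)=|u_1+u_2|^2-|u_1-u_2|^2$ and (1.3), we arrive at (1.4). If the vertex is an average of several surfaces, the bracket in (1.4) is averaged. For a short flow, $T=O(y)$ and the anomalous dimension changes (5.1) only at order $y^3$, so the same formula applies.

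Suppose the cubic vertex is a single surface. Exchanging its inputs must then act as a phase rotation of $w$, which forces $u_2=-u_1$. The coefficient $\frac18$ of [1] therefore holds for every such vertex, every CFT and every boundary condition.

It does not hold for all vertices. Put the punctures at $0,1,\infty$, take a coordinate proportional to $1/z$ at infinity together with its cyclic images, and average over the two orderings. One input then always sits at the origin, and the $\langle T,T\rangle$ term vanishes. This does not conflict with gauge invariance, because the condition $d=0$ selects different backgrounds for different vertices. For free bosons, related quadratic field redefinitions were studied in [18].

Finally, consider the exactly marginal Siegel-gauge solution of [1], seeded by $\mu\,c\bar c\mathbb V$. Every $\mu^3$ term of $Z_S$ is linear in the sphere three-point function of $\mathbb V$, which vanishes. For that solution we get the sharper statement

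$$
\frac{g_s^*}{g_s}=1+\frac{\mu^2}8\langle\mathbb V,\mathbb V\rangle+O(\mu^4).
$$

### 5.2 Example: Narain deformations

As a check of (1.2), we compute $Z_D$ directly at second order. For a Narain modulus, Wick contractions give

$$
\frac1g\langle\mathbb V(z)\mathbb V(w)\rangle_D=\frac{c_1}{(1-|z|^2)^2(1-|w|^2)^2}+\frac{c_2}{|z-w|^4}+\frac{c_3}{|1-z\bar w|^4}.
$$

On the hemisphere the boundary counterterms only remove powers of $\epsilon$, so we keep finite parts. Cutting off at distance $\epsilon$ from the equator,

$$
\int_D\frac{d^2z}{(1-|z|^2)^2}=\frac\pi2\Big(\frac1{\sin\epsilon}-1\Big)\ \to\ -\frac\pi2 .
$$

The first structure therefore integrates to $\pi^2/4$. The third integrates to $-\pi^2/2$, since $\int_Dd^2w\,|1-z\bar w|^{-4}=\pi(1-|z|^2)^{-2}$.

For the second structure, (5.2) with $u_2=-u_1$ assigns the value $-\pi^2/2$ to the integral over $S\times S$. Its restriction to $D\times D$ is half of this, minus the integral with the points in opposite hemispheres. The latter is the third integral again, so we obtain $\pi^2/4$.

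Multiplying by $\mu^2/2\pi^2$, the second-order term of $Z_D/g$ is

$$
\mu^2\Big(\frac{c_1}8+\frac{c_2}8-\frac{c_3}4\Big).
$$

These are the three coefficients found from the SFT Feynman diagrams in section 2.3.2 of [1].

## 6 Short bulk RG flows

### 6.1 Factorisation at three loops

For a short flow, the fields are $O(y)$ and the CFT data have finite limits as $y\to0$. The change in the central charge obstructs the closed-string equation [3,5], leaving

$$
\mathcal E_{\rm c}=a\,c_0^+(c\partial^2c-\bar c\bar\partial^2\bar c)+O(y^4),\qquad a=O(y^3).
$$

We assume, as in [1], that the induced boundary flow is short, so that $\mathcal E_{\rm o}^\flat=O(y^4)$ can be arranged.

Since (4.1) is an off-shell identity, it still applies. A remainder term containing an equation of motion together with any other field is $O(y^4)$. The term containing $\mathcal E_{\rm c}$ alone involves only the matter identity. It equals $a\,g$ times a number fixed by the chains. Hence

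$$
\mathcal S=Z_D\,(1+r\,a)+O(y^4),
$$

where $r$ does not depend on the boundary condition.

By the same argument, a change of cutoff multiplies $Z_D$ by a boundary-independent factor through order $y^3$. Both factors cancel in ratios. For any two boundary conditions $B$ and $B'$,

$$
\frac{S_{\rm disk}^{B}}{S_{\rm disk}^{B'}}=\frac{g^*_B}{g^*_{B'}}+O(y^4). \tag{6.1}
$$

Thus (1.1) holds through three loops with a single $g_s^*$, whose $y^2$ term is given by (1.4). If a second compact sector compensates the change in central charge, so that the equations are solved exactly, section 4 gives (1.1) for the combined theory to all orders.

### 6.2 Example: Virasoro minimal models

Take the $\phi_{(1,3)}$ flow from the $m$-th minimal model, with $y=2/(m+1)$. The Cardy states have

$$
g^{(a_1,a_2)}=\Big(\frac8{m(m+1)}\Big)^{1/4}\frac{\sin\frac{\pi a_1}m\,\sin\frac{\pi a_2}{m+1}}{\sqrt{\sin\frac\pi m\,\sin\frac\pi{m+1}}}.
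$$

We take the endpoints of the two classes of short flows from [19], and expand using $\frac{m-1}{m+1}=1-y$.

For $(a_1,a_2)_m\to(a_2,a_1)_{m-1}$ with fixed labels, (6.1) gives

$$
\frac{\mathcal S}g=\frac{g_s}{g_s^*}\,(1-y)^{-3/4}\Big[1-\frac{\pi^2}{24}(2a_2^2-1)y^3\Big]+O(y^4). \tag{6.2}
$$

For $(a_1,\frac{m+1}2+n)_m\to(\frac{m-1}2+n,a_1)_{m-1}$ with fixed $a_1$ and $n$, it gives

$$
\frac{\mathcal S}g=\frac{g_s}{g_s^*}\,(1-y)^{1/4}\Big[1+\frac{\pi^2}{24}(1-6n^2)y^3\Big]+O(y^4). \tag{6.3}
$$

The prefactor is common to both classes and to all labels. Since $\langle T,T\rangle=\frac34y^2+O(y^3)$, for the vertex of [1] it equals $1-\frac3{32}y^2+O(y^3)$.

Through order $y^2$, (6.2) and (6.3) reproduce the explicit results of [1]. The $y^3$ terms are the first to distinguish boundary conditions within a class. They determine the three-loop disk action of all these D-branes up to one common constant.

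## 7 Discussion

We have shown that the disk action of a perturbative open-closed solution is the disk partition function of the worldsheet theory which it defines. The accompanying change in the string coupling is the Euler counterterm of the CPT scheme selected by the closed-string vertices, and it is computed by $Z_S$. Several questions remain open.

- Beyond order $y^3$, our treatment of short flows requires a compact compensating sector. The linear dilaton of [3,5] is not covered, because its partition functions need a regulator for the zero mode. The off-critical vertices of [9] may allow one to avoid a compensator.
- The sphere partition function $Z_S$ is not the closed SFT action, which is expected to vanish on shell [20]. An analogue of section 4 for $PSL(2,\mathbb C)$ might explain the relation between that action and the change in central charge found in [4].
- All our statements concern formal power series. They do not address convergence, or non-perturbative solutions such as the tachyon vacuum.

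## A Local cutoffs

In this appendix we construct the chains (3.2), up to any fixed order and for sufficiently small $\epsilon$.

Temporarily allow coordinate patches to overlap. Juxtaposition of punctures then defines a graded commutative product of chains, for which $\delta$ is a derivation. A *cluster* is a configuration contained in a ball of radius $L\epsilon$, where $L$ depends on the order and may be enlarged at each step.

**The sphere.** Let $W_1$ be the $SO(3)$ orbit of $w\mapsto\epsilon w$. Suppose that $W_1,\dots,W_{k-1}$ are swept out by $SO(3)$ and supported on clusters. Suppose also that, below $k$ punctures, $\mathcal C=\exp W$ has no overlaps and satisfies $\delta\mathcal C=0$.

Let $P$ be the $k$-puncture part of $\exp(W_1+\dots+W_{k-1})$, and let $P'$ be its restriction to configurations which are not clusters. For large $L$, such a configuration splits into two groups, separated by a gap that no $W_j$ can bridge. Near it, $P$ is a product $\mathcal C_j\times\mathcal C_{k-j}$. It follows that $P'$ has no overlaps. By the derivation property, it also follows that

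$$
\Gamma=\partial P'+(\sigma\mathcal C)_k
$$

is supported on clusters. The chain $\Gamma$ has no overlaps, and it is a cycle because $\delta^2=0$.

Modulo $SO(3)$, the space of non-overlapping clusters has the homotopy type of $k$ points in the plane modulo translations, rotations and dilations. This is the moduli space of spheres with $k+1$ punctures. Its dimension is $2k-4$, which is also the dimension of $\Gamma/SO(3)$.

For $k\ge3$, $\Gamma$ therefore bounds by (b). For $k=2$, it is a sum of orbits with total multiplicity zero, because the cubic vertex has multiplicity one. In either case $\Gamma=-\partial U$, where $U$ is swept out by $SO(3)$ and supported on non-overlapping clusters. Setting

$$
\mathcal C_k=P'+U,\qquad W_k=\mathcal C_k-P
$$

completes the induction.

**The hemisphere.** Let $W_{0,1}$ be the rotation orbit of a boundary coordinate of size $\epsilon$, and proceed by induction on $2k+l$.

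Let $P$ be the $(k,l)$ part of the exponential of the lower $W$'s. If $l=0$, add to it the sphere chain $W_k$, restricted to clusters away from the equator. Obtain $P'$ by removing from $P$ the clusters within $O(\epsilon)$ of the equator.

Every remaining configuration either splits into two distant groups, or is a cluster near which $P$ equals the sphere cutoff. As before, $P'$ has no overlaps and $\Gamma=\partial P'+(\sigma\mathcal C)_{k,l}$ is a cycle. It is now supported on clusters near the equator.

Modulo rotations, such clusters have the homotopy type of configurations in a half-plane modulo translations and dilations. This is $\mathcal M_{k,l+1}$, whose dimension $2k+l-2$ equals that of $\Gamma/U(1)$. So $\Gamma$ bounds by (b), unless $(k,l)=(1,0)$ or $(0,2)$. In those two cases its total multiplicity vanishes, because $\mathcal V_{1,1}$ and $\mathcal V_{0,3}$ have multiplicity one.

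Filling $\Gamma$ as above defines $\mathcal C_{k,l}$ and $W_{k,l}$. Every step is compatible with rotations, so $\mathcal C$ is an orbit chain. By construction, $W$ agrees with the sphere chain outside a collar of width $O(\epsilon)$.
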